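\documentclass[reqno, 11pt, a4paper, oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ej}[teo]{Example}

\title{Ill-distributed sets and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Walsh says that if $S \subseteq [N]^d$ meets $\ll p^{\kappa}$ residue classes modulo each prime $p$, where $0 \le \kappa<d$, then most points of $S$ are zeros of an integer polynomial of degree $\ll (\log N)^{\kappa/(d-\kappa)}$ with suitably small coefficients. We prove this by one application of the pigeonhole principle. Our polynomial satisfies the same bounds and vanishes on all of $S$.
\end{abstract}

\maketitle

\section{Introduction}

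Let $S$ be a subset of $[N]^d=\{1,\ldots,N\}^d$ and write $S_p$ for its image in $(\mathbb{Z}/p\mathbb{Z})^d$. If the points of $S$ satisfy a polynomial equation of low degree, then $|S_p|$ is much smaller than $p^d$ for most primes $p$. The inverse sieve problem asks how far this implication can be reversed. Under additional assumptions on the size or regularity of $S$, converses were obtained by Helfgott and Venkatesh \cite{HV} in the plane and by Walsh \cite{W1} in every dimension. Walsh \cite{W2} later found a converse that needs no such assumption. It measures polynomials in the following way.

\begin{defi}[Complexity]
A nonzero $P \in \mathbb{Z}[x_1,\ldots,x_d]$ is of \emph{complexity at most $C$} when $\deg P \le C$ and no coefficient of $P$ exceeds $N^C$ in absolute value.
\end{defi}

In this note we give a short proof of the main theorem of \cite{W2}, in a stronger form. Throughout, $d \ge 1$ and $N \ge 3$ are integers, while $0 \le \kappa<d$ and $K \ge 1$ are real numbers.

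\begin{teo}
\label{main}
Suppose that $S \subseteq [N]^d$ satisfies $|S_p| \le Kp^{\kappa}$ for all primes $p$. Then some nonzero $P \in \mathbb{Z}[x_1,\ldots,x_d]$ of complexity $\ll_{d,\kappa,K} (\log N)^{\frac{\kappa}{d-\kappa}}$ vanishes at every point of $S$.
\end{teo}

As in \cite{W2}, this is an immediate consequence of a refinement in which only the primes of one dyadic interval appear.

\begin{teo}
\label{specific}
There is a constant $\tau=\tau(d,\kappa,K) \ge 1$ with the following property. Suppose that $S \subseteq [N]^d$ satisfies $|S_p| \le Kp^{\kappa}$ for all primes $p$ in
\[
I=\left[ \tau(\log N)^{\frac{d}{d-\kappa}},\ 2\tau(\log N)^{\frac{d}{d-\kappa}} \right].
\]
Then some nonzero $P \in \mathbb{Z}[x_1,\ldots,x_d]$ of complexity $\ll \tau (\log N)^{\frac{\kappa}{d-\kappa}}$ vanishes at every point of $S$.
\end{teo}

Theorems 1.2 and 1.3 of \cite{W2} give a polynomial vanishing on $(1-\varepsilon)|S|$ points, with a complexity bound that depends on $\varepsilon>0$. Here there is no exceptional set. The number $K$ is the implied constant in Walsh's hypothesis, which he regards as fixed and omits from the notation. His $\tau$ also depends on it, through the constant $C_1$ in the proof of \cite[Lemma 3.2]{W2}.

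The proof in \cite{W2} samples $S$ at random and averages over samples, primes and points. This yields a small `characteristic' subset, which represents a positive proportion of $S$ modulo many primes. Siegel's lemma supplies a polynomial vanishing on that subset, a divisibility argument extends the vanishing to a positive proportion of $S$, and the procedure is then iterated. The extension to global fields by Paredes \cite{P} follows the same route.

We do not ask the polynomial to vanish at any chosen point. We ask only that it vanish \emph{modulo $p$} on $S_p$, for each prime $p \in I$. These conditions are so few that the pigeonhole principle satisfies them all at once with small coefficients. Each value of the polynomial on $S$ is then a multiple of the product of these primes and is smaller than that product in absolute value, so it is zero. Thus the characteristic subset, the sampling, the averaging and the iteration all disappear. The count that remains is no longer than the proof of Siegel's lemma which it replaces, and the only outside input is Chebyshev's estimate for the primes.

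The ingredients have a long history. Subtracting two polynomials that fall in the same box is the device of Thue and Siegel, and the final comparison of size with divisibility is also how Walsh concludes. Small polynomials that vanish modulo a large integer are the basis of Coppersmith's method \cite{C} (see also \cite{CH}). The closest relative of our construction is the one-variable polynomial with which Goldreich, Ron and Sudan \cite{GRS} list decode Chinese remainder codes. Another way to turn congruences into equations is the determinant method, which goes back to Bombieri and Pila \cite{BP}. It is applied to ill-distributed sets in \cite{HV}, and in Xu's recent inverse sieve for lines it places an entire planar set on a curve \cite[proof of Proposition 4.1]{X}. Our contribution is the observation that counting polynomials modulo each prime gives all of Walsh's theorem, including the bound on the coefficients. We have not found this in the literature.

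Section \ref{examples} contains two examples, on which nothing else depends. Theorem \ref{specific} is proved in Section \ref{pf}.

\section{Some examples}
\label{examples}

The first example shows where the saving in our count comes from. The second confirms that the exponent in Theorem \ref{specific} cannot be lowered, as Walsh already observed.

\begin{ej}[A hyperplane]
Let $d \ge 2$ and $S=[N]^{d-1} \times \{1\}$. Let $Q>N$ be squarefree, with largest prime factor $z$. The points of $S$ remain distinct modulo $Q$, and there are $Q^{N^{d-1}}$ functions from $S$ to $\mathbb{Z}/Q\mathbb{Z}$. However, a function induced by an integer polynomial is determined by its values modulo $p$ on the sets $S_p$ with $p \mid Q$. There are therefore at most $\prod_{p \mid Q} p^{|S_p|} \le Q^{z^{d-1}}$ such functions. In our argument $z$ is only a power of $\log N$.
\end{ej}

\begin{ej}[Small cubes]
Let $y$ be the left endpoint of $I$ and put $m=\lfloor (Ky^{\kappa})^{1/d} \rfloor$, so that $m \le N$ for large $N$. The cube $[m]^d$ has at most $Ky^{\kappa}$ points, and hence satisfies the hypothesis of Theorem \ref{specific}. By induction on $d$, a nonzero polynomial vanishing on $[m]^d$ has degree at least $m$ in some variable, and $m \gg (\log N)^{\frac{\kappa}{d-\kappa}}$.
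\end{ej}

\section{The proof of Theorem 1.3}
\label{pf}

\subsection{Notation}

The letter $p$ always denotes a prime. Implied constants are absolute unless a subscript says otherwise. We use Chebyshev's estimate in the following form: there are absolute constants $0<c_1 \le 1 \le c_2$ such that
\begin{equation}
\label{cheb}
c_1 y \le \sum_{y \le p \le 2y} \log p \le c_2 y \qquad \text{for all real } y \ge 1.
\end{equation}
This also follows at once from the prime number theorem and Bertrand's postulate, for which see \cite[Chapter XXII]{HW}.

\subsection{Proof of Theorem 1.3}

We first carry out the count, and then choose the parameters.

\begin{prop}
\label{box}
Let $D$ be a positive integer and let $Q \ge N^{2dD}$ be a squarefree integer. If $S \subseteq [N]^d$ satisfies $|S_p| \le D^d/2$ for every $p \mid Q$, then some nonzero $P \in \mathbb{Z}[x_1,\ldots,x_d]$ of complexity at most $C=\frac{\log Q}{2\log N}$ vanishes on $S$.
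\end{prop}

\begin{proof}
Consider the polynomials of degree less than $D$ in each variable whose coefficients are integers in $[0,\sqrt{Q}]$. Their number is
\[
\big(\lfloor \sqrt{Q} \rfloor+1\big)^{D^d} > Q^{D^d/2}.
\]
Each of them induces a function $S_p \to \mathbb{Z}/p\mathbb{Z}$ for every $p \mid Q$, and the number of possible families of such functions is
\[
\prod_{p \mid Q} p^{|S_p|} \le Q^{D^d/2}.
\]
So two distinct polynomials induce the same family. Their difference $P$ is nonzero, has degree less than $dD \le C$, and has coefficients of absolute value at most $\sqrt{Q}=N^C$.

Let $s \in S$. Every prime factor of $Q$ divides $P(s)$, and $Q$ is squarefree, so $Q \mid P(s)$. On the other hand,
\[
|P(s)| \le \sqrt{Q}\,\big(1+N+\cdots+N^{D-1}\big)^d < \sqrt{Q}\,N^{dD} \le Q.
\]
Hence $P(s)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{specific}]
Let $\tau \ge 1$ be a constant to be chosen, and put
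\[
y=\tau(\log N)^{\frac{d}{d-\kappa}}, \qquad Q=\prod_{y \le p \le 2y} p, \qquad D=\left\lceil \big(2K(2y)^{\kappa}\big)^{1/d} \right\rceil .
\]
By hypothesis, $|S_p| \le K(2y)^{\kappa} \le D^d/2$ for every $p \mid Q$. Since $K,y \ge 1$, we have $D \le 8K^{1/d}y^{\kappa/d}$. Also $\log N=(y/\tau)^{1-\kappa/d}$, and therefore
\[
2dD\log N \le \frac{16\,d\,K^{1/d}}{\tau^{1-\kappa/d}}\; y .
\]
As $\kappa<d$, we may take $\tau=(16\,d\,K^{1/d}/c_1)^{\frac{d}{d-\kappa}}$. The right-hand side then equals $c_1y$, which is at most $\log Q$ by (\ref{cheb}). Thus $Q \ge N^{2dD}$, and Proposition \ref{box} gives a nonzero integer polynomial vanishing on $S$. By (\ref{cheb}) again, its complexity is at most
\[
\frac{\log Q}{2\log N} \le \frac{c_2\,y}{2\log N} = \frac{c_2}{2}\,\tau(\log N)^{\frac{\kappa}{d-\kappa}}. \qedhere
\]
\end{proof}

\end{document}
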